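\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gE}{g_{\mathbb{E}}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Energy estimates and singular sets in conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Liu, Ma, Qing, and Zhong:
if a conformally Euclidean metric is complete near a compact set $S\subset\R^n$
and its intermediate Schouten curvature $A^{(p)}$ is nonnegative for some
$p\in[2,n)$, then the Hausdorff dimension of $S$ is at most $\frac{n-p}2$.
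The original proof rests on nonlinear potential theory. Ours consists of one
integration by parts and H\"older's inequality along a ray. Beyond calculus and
measure theory, it uses only the Hopf--Rinow theorem and Frostman's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intr}

Positivity of curvature limits the size of the set that a complete conformal
metric can send to infinity. For the scalar curvature this principle goes back
to Schoen and Yau \cite{SY88}. Ma and Qing \cite{MQ22} approached it through
linear potential theory. Liu, Ma, Qing, and Zhong \cite{LMQZ} then used
nonlinear potential theory to treat a family of curvature conditions between
nonnegative scalar curvature and nonnegative Ricci curvature. In this paper we
show that their dimension estimate follows from an elementary energy estimate.
Throughout, $n\geq 3$ and all metrics are smooth.

\subsection{The intermediate Schouten curvature and singular sets}

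For a Riemannian metric $g$ in dimension $n$, let $J=\frac{R}{2(n-1)}$ and let
$A=\frac1{n-2}(Ric-Jg)$ be the Schouten tensor. The intermediate Schouten
curvature of \cite{LMQZ} is
$$
A^{(p)}=(p-2)A+Jg,
$$
so that $A^{(2)}=Jg$ and $A^{(n)}=Ric$. The result we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.1.2]{LMQZ}}]\label{Thm:main-intr}
Let $\Omega\subset\R^n$ be a bounded domain, let $S\subset\Omega$ be compact,
and let $p\in[2,n)$. If $\Omega\setminus S$ carries a metric $\bar g$ which is
conformal to the Euclidean metric $\gE$, is geodesically complete near $S$, and
has $A^{(p)}[\bar g]\geq0$, then
$$
\dimH(S)\leq\frac{n-p}2 .
$$
\end{theorem}

Geodesic completeness near $S$ means that there is no unit speed
$\bar g$-geodesic $\gamma:[0,T)\to\Omega\setminus S$ with $T<\infty$ and
$\dist(\gamma(t),S)\to0$ as $t\to T$, where $\dist$ is the Euclidean distance.
It holds, in particular, if all curves tending to $S$ have infinite length.

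As noted in \cite{LMQZ}, when $m=\frac{n-p}2$ is an integer the bound is
attained by $\mathbb{H}^{m+1}\times\Sph^{n-m-1}$, which is conformal to
$\Sph^n\setminus\Sph^m$. For $p=2$ the bound was obtained under further
hypotheses in \cite{SY88,Ca12}. It was obtained in \cite{MQ22} in a form that
also allows curved backgrounds and some negative curvature, which we do not
consider here. Converse results for $p=2$ are in \cite{Ka17,LZ26}. For $p>2$ the
only earlier proof we know is that of \cite{LMQZ}, surveyed in \cite{MQ25}.

\subsection{Energy estimates and rays}

The proof in \cite{LMQZ} writes $\bar g=u^{\frac{4(p-1)}{n-p}}\gE$. Starting
from the fact that $u\to\infty$ at $S$ (see \cite{CHY04}) and from the case
$p=2$, it extends $u$ across $S$ as a $p$-superharmonic function. It then bounds
$u$ by a Wolff potential, using the theorem of Kilpel\"ainen and Mal\'y
\cite{KM94}. That potential is estimated outside a $p$-thin set by solving
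equations with measure data, and a capacity argument gives a ray that avoids the
thin set. If $S$ is too large, this ray has finite length.

We keep the $p$-Laplace inequality from which that proof starts. We also keep
the final contradiction by a ray of finite length, an idea that comes from
\cite{AH73,MQ22}. The potential theory in between is replaced by the following
estimate, in which $\Delta_p\phi=\operatorname{div}(|\nabla\phi|^{p-2}\nabla\phi)$.

\begin{theorem}\label{Thm:energy}
Let $S\subset\R^n$ be compact and let $D$ be the unbounded component of
$\R^n\setminus S$. Suppose that $\phi\in C^\infty(D)$ vanishes outside a ball
$B$ and that $(D,e^{2\phi}\gE)$ is complete. Suppose also that, for some
$p\geq2$ and $\kappa>0$,
$$
-\Delta_p\phi\geq\kappa|\nabla\phi|^p
\quad\text{outside a compact subset of $D$.}
$$
Then, for every $a\in(0,\kappa)$,
$$
\int_D e^{a\phi}|\nabla\phi|^p\,dy<\infty .
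$$
\end{theorem}

On compact subsets of $D$, an estimate of this form is the classical
Caccioppoli inequality for the positive supersolution $e^{\kappa\phi/(p-1)}$
(cf. \cite[Chapter 3]{HKM}). The point is that it holds up to $S$, with no prior
information on the size of $S$ or on the behavior of $\phi$ there. We combine
two familiar devices: cut-off functions built from the distance of a complete
metric, as in \cite{Ya76,SY88}, and truncation in the values of the solution, as
in \cite{MQ22,LMQZ}. Our truncated weight decays like $e^{-p\phi}$ for large
$\phi$. This cancels the conformal factor in the gradient of the cut-off, so the
error is bounded by the Euclidean volume of $B$.

Theorem \ref{Thm:energy} says that $e^{a\phi/p}$ has finite $p$-energy. A ray
along which it grows slowly can therefore be found by averaging. Such averaging
is classical in the study of radial limits of Sobolev functions
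(cf. \cite{Fu57,Mi77}), and we prove the version we need in Lemma \ref{Lem:ray}.

\subsection{Organization}
Section \ref{Sec:inequality} derives the $p$-Laplace inequality. Section
\ref{Sec:analysis} proves Theorem \ref{Thm:energy} and the estimate along rays.
Section \ref{Sec:dimension} proves Theorem \ref{Thm:main-intr}. Section
\ref{Sec:topology} recalls the consequence for homotopy groups and is not used
elsewhere.

\section{The $p$-Laplace inequality in conformal geometry}\label{Sec:inequality}

Derivatives, norms, and integrals are Euclidean. For $p\geq2$ the map
$\xi\mapsto|\xi|^{p-2}\xi$ is $C^1$, so $\Delta_p\phi$ is a continuous function
when $\phi$ is smooth. The next lemma is the computation of
\cite[Section 2.1]{LMQZ}, written for the logarithm of the conformal factor.

\begin{lemma}\label{Lem:inequality}
If $p\geq 2$ and $\bar g=e^{2\phi}\gE$ has $A^{(p)}[\bar g]\geq0$, then
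$$
-\Delta_p\phi\geq\frac{n-p}2|\nabla\phi|^p .
$$
\end{lemma}

\begin{proof}
The conformal transformation laws are
\begin{align*}
A[\bar g]&=-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|\nabla\phi|^2\gE,\\
J[\bar g]\,\bar g&=-\bigl(\Delta\phi+\tfrac{n-2}2|\nabla\phi|^2\bigr)\gE .
\end{align*}
At a given point, choose a unit vector $v$ with $\nabla\phi=|\nabla\phi|v$. Then
$$
0\leq A^{(p)}[\bar g](v,v)
=-\Delta\phi-(p-2)\nabla^2\phi(v,v)-\frac{n-p}2|\nabla\phi|^2 .
$$
Multiply by $|\nabla\phi|^{p-2}$ and use
$\Delta_p\phi=|\nabla\phi|^{p-2}\bigl(\Delta\phi+(p-2)\nabla^2\phi(v,v)\bigr)$.
\end{proof}

\section{Energy estimates and growth along rays}\label{Sec:analysis}

In this section $S\subset\R^n$ is compact and $D$ is the unbounded component of
$\R^n\setminus S$.

\subsection{The key energy estimate}

\begin{proof}[Proof of Theorem \ref{Thm:energy}]
The function $F=\max\{\Delta_p\phi+\kappa|\nabla\phi|^p,0\}$ is continuous with
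compact support in $D$, and
\begin{equation}\label{Equ:with-F}
\kappa|\nabla\phi|^p\leq-\Delta_p\phi+F\quad\text{on $D$.}
\end{equation}
Let $\rho$ be the distance from a fixed point in $(D,e^{2\phi}\gE)$. For
$k\geq1$ put
$$
\eta_k=\max\Bigl\{1-\frac\rho k,\,0\Bigr\},\qquad
h_k=\frac{e^{a\phi}}{1+k^{-1}e^{(a+p)\phi}} .
$$
By the Hopf--Rinow theorem, $\eta_k$ has compact support in $D$. It is
Lipschitz, with $|\nabla\eta_k|\leq e^\phi/k$ almost everywhere. Since
$h_k\leq ke^{-p\phi}$, and since $h_k$ is $e^{a\phi}$ times a decreasing
function of $\phi$, we have
\begin{equation}\label{Equ:weight}
h_k|\nabla\eta_k|^p\leq1
\qquad\text{and}\qquad
\langle\nabla h_k,\nabla\phi\rangle\leq a\,h_k|\nabla\phi|^2 .
\end{equation}
Let $I_k=\int_D\eta_k^ph_k|\nabla\phi|^p$ and $C_0=\int_DFe^{a\phi}$, both of
which are finite. Multiply \eqref{Equ:with-F} by $\eta_k^ph_k\leq e^{a\phi}$ and
integrate by parts. Using \eqref{Equ:weight}, H\"older's inequality, and
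$\nabla\phi=0$ outside $B$, we get
\begin{align*}
\kappa I_k
&\leq\int_D|\nabla\phi|^{p-2}\langle\nabla\phi,\nabla(\eta_k^ph_k)\rangle+C_0\\
&\leq aI_k+p\int_{D\cap B}\eta_k^{p-1}h_k|\nabla\phi|^{p-1}|\nabla\eta_k|+C_0\\
&\leq aI_k+p\,I_k^{\frac{p-1}p}|B|^{\frac1p}+C_0 .
\end{align*}
As $a<\kappa$, the numbers $I_k$ are bounded independently of $k$. Since
$\eta_k^ph_k$ increases to $e^{a\phi}$ as $k\to\infty$, monotone convergence
finishes the proof.
\end{proof}

\subsection{Growth along rays}

We use Frostman's lemma \cite[Theorem 8.8]{Ma95}: if $0<s<\dimH(S)$, there are a
Borel probability measure $\nu$ on $S$ and a constant $C$ such that
$\nu(B(y,r))\leq Cr^s$ for all $y\in\R^n$ and $r>0$.

\begin{lemma}\label{Lem:ray}
Let $p\in(1,n)$ and $0<d<\min\{\dimH(S),n-p\}$. Suppose that $w\in C^1(D)$
equals $1$ outside a ball and that $\int_D|\nabla w|^p<\infty$. Then there are
$x\in S$, $\theta\in\Sph^{n-1}$, $t_0\geq0$, and $C>0$ such that
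$x+t_0\theta\in S$ and, for all $t>t_0$,
$$
x+t\theta\in D\quad\text{and}\quad
|w(x+t\theta)-1|\leq Ct^{-\frac{n-p-d}p}.
$$
\end{lemma}

\begin{proof}
Let $\nu$ be given by Frostman's lemma for some $s\in(d,\dimH(S))$. Then
$$
\int_S\frac{d\nu(x)}{|x-y|^d}
=d\int_0^\infty\frac{\nu(B(y,r))}{r^{d+1}}\,dr
\leq d\int_0^\infty\frac{\min\{Cr^s,1\}}{r^{d+1}}\,dr<\infty,
$$
with a bound independent of $y$. Let $G=|\nabla w|^p$ on $D$ and $G=0$
elsewhere. By polar coordinates and Tonelli's theorem,
$$
\int_S\int_{\Sph^{n-1}}\int_0^\infty G(x+\tau\theta)\,\tau^{n-1-d}\,
d\tau\,d\theta\,d\nu(x)
=\int_{\R^n}G(y)\int_S\frac{d\nu(x)}{|x-y|^d}\,dy<\infty .
$$
So we can fix $x\in S$ and $\theta\in\Sph^{n-1}$ for which
$$
L=\int_0^\infty G(x+\tau\theta)\,\tau^{n-1-d}\,d\tau<\infty .
$$
Let $t_0$ be the largest $t\geq0$ with $x+t\theta\in S$. The half-line
$\{x+t\theta:t>t_0\}$ is connected, unbounded, and disjoint from $S$, so it lies
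in $D$. For $t>t_0$, H\"older's inequality gives
\begin{align*}
|w(x+t\theta)-1|&\leq\int_t^\infty G(x+\tau\theta)^{\frac1p}\,d\tau\\
&\leq L^{\frac1p}\Bigl(\int_t^\infty\tau^{-\frac{n-1-d}{p-1}}\,d\tau
\Bigr)^{\frac{p-1}p}
=Ct^{-\frac{n-p-d}p},
\end{align*}
where the last integral converges because $d<n-p$.
\end{proof}

\section{Applications in conformal geometry}\label{Sec:dimension}

We now combine the three preceding results.

\begin{proof}[Proof of Theorem \ref{Thm:main-intr}]
Write $\bar g=e^{2\psi}\gE$, put $\kappa=\frac{n-p}2$, and let $D$ be the
unbounded component of $\R^n\setminus S$. Suppose, for a contradiction, that
$\dimH(S)>\kappa$.

\medskip\noindent
{\bf Step 1:} We make the metric Euclidean away from $S$. Take
$\zeta\in C_0^\infty(\Omega)$ equal to $1$ on an open neighborhood $U$ of $S$.
Let $\phi=\zeta\psi$, extended by zero outside $\Omega$. Then $\phi$ is smooth
on $D$ and vanishes outside a ball. By Lemma \ref{Lem:inequality},
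$-\Delta_p\phi\geq\kappa|\nabla\phi|^p$ in $D$ outside the compact set
$D\cap(\operatorname{supp}\zeta\setminus U)$.

The metric $e^{2\phi}\gE$ is complete on $D$. Otherwise there is a unit speed
geodesic $\gamma:[0,T)\to D$ with $T<\infty$ that eventually leaves every
compact subset of $D$. It is bounded in $\R^n$, because the metric is Euclidean
outside a ball. Hence it tends to $\partial D\subset S$. For $t$ near $T$ it
lies in $U$ and is a $\bar g$-geodesic, contrary to completeness near $S$.

\medskip\noindent
{\bf Step 2:} We find a ray on which $e^\phi$ grows slowly. Choose $d$ and then
$a$ so that
$$
\kappa<d<\min\{\dimH(S),2\kappa\}
\qquad\text{and}\qquad
2\kappa-d<a<\kappa .
$$
By Theorem \ref{Thm:energy}, the function $w=e^{a\phi/p}$ satisfies
$\int_D|\nabla w|^p<\infty$. Let $x$, $\theta$, and $t_0$ be given by Lemma
\ref{Lem:ray}. Since $e^\phi=w^{p/a}$ and $n-p=2\kappa$, there is a constant $C$
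with
$$
e^{\phi(x+t\theta)}\leq Ct^{-\frac{2\kappa-d}a}
\quad\text{for $t_0<t\leq t_0+1$.}
$$

\medskip\noindent
{\bf Step 3:} Because $\frac{2\kappa-d}a<1$, the segment
$\{x+t\theta:t_0<t\leq t_0+1\}$ has finite length in $(D,e^{2\phi}\gE)$. By the
Hopf--Rinow theorem it lies in a compact subset of $D$. This is impossible,
since its endpoint $x+t_0\theta$ belongs to $S$.
\end{proof}

\section{Vanishing of homotopy groups}\label{Sec:topology}

For completeness we recall how the dimension estimate gives
\cite[Theorem 1.1.3]{LMQZ}. The deduction is that of \cite{SY88,LMQZ}, and we
claim no simplification of it. It uses the Liouville theorem of Schoen and Yau
\cite{SY88}, whose remaining cases were settled in \cite{LUY20,CL24}: a conformal
immersion into $\Sph^n$ of a complete connected $n$-manifold with nonnegative
scalar curvature is injective.

\begin{corollary}
If $(M^n,g)$ is a closed connected locally conformally flat manifold with
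$A^{(p)}\geq0$ for some $p\in[2,n]$, then $\pi_k(M)=0$ for
$1<k<\frac{n+p}2-1$.
\end{corollary}

\begin{proof}
Taking the trace gives $J\geq0$. For $q\in[2,p]$ the tensor $A^{(q)}$ is a convex
combination of $A^{(p)}$ and $Jg$, so it is nonnegative. As the inequality on
$k$ is strict, we may therefore assume $p<n$. By the Liouville theorem, the
developing map identifies the universal cover of $M$ conformally with
$\Sph^n\setminus S$ for a compact set $S$. Thus
$\pi_k(M)=\pi_k(\Sph^n\setminus S)$.

Let $f:\Sph^k\to\Sph^n\setminus S$ be smooth, and project stereographically from
a point outside $S\cup f(\Sph^k)$. Theorem \ref{Thm:main-intr}, with $\Omega$ a
large ball, gives $\dimH(S)\leq\frac{n-p}2$. Extend $f$ to a smooth map
$\tilde f$ from the closed unit ball $\bar B^{k+1}$ to $\R^n$. The set
$\{y-\tilde f(z):y\in S,\ z\in\bar B^{k+1}\}$ has dimension at most
$\dimH(S)+k+1<n$, so there are arbitrarily small vectors $v$ outside it. For
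such $v$ the map $\tilde f+v$ misses $S$, and $f$ is homotopic to $f+v$ in
$\R^n\setminus S$. Hence $f$ is null-homotopic.
\end{proof}

\end{document}
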